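\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cW{\mathcal W}\def\cY{\mathcal Y}
\def\tY{\widetilde{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}\DeclareMathOperator{\Rea}{Re}

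\title{Topological defects and torus orbifolds in derived categories of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fourier-Mukai functors of a projective K3 surface, not necessarily invertible, which preserve a Bridgeland stability condition and the symplectic form. They model the supersymmetric topological defects of K3 sigma models. Our main result is a dichotomy for the defects that preserve an isotropic charge: either they lie in a fusion category of global dimension at most $960$, or the model is an orbifold of a twisted abelian surface and has a continuum of defects. This proves the categorical form of a conjecture of Angius, Giaccari and Volpato whenever the surface has no real multiplication and the central charges form a group of rank at least five. With no such hypotheses, we show that a defect acting on cohomology as a scalar is a sum of identity defects, so that a very general stability condition admits no other defects.
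\end{abstract}

\maketitle

\section{Introduction}

The symmetries of K3 surfaces link algebraic geometry with sporadic groups and with conformal field theory. Mukai showed that a finite group of symplectic automorphisms embeds into the Mathieu group $M_{23}$ and has order at most $960$ \cite{Muk}. Gaberdiel, Hohenegger and Volpato extended the classification to K3 sigma models \cite{GHV}. Huybrechts then made their result a theorem of algebraic geometry, by replacing the sigma model with the derived category and a Bridgeland stability condition \cite{Huy16}. In this paper we use the same translation for symmetries that are not invertible.

We first recall the physical picture informally. A symmetry of a two-dimensional field theory may be viewed as a line on the worldsheet which can be deformed without changing any correlator. Lines with this property are called \textsl{topological defects}. They can be added, fused and reversed, but the reverse of a defect is in general only an adjoint, not an inverse. A small empty loop evaluates to a number, the \textsl{quantum dimension}. Defects act on boundary conditions, and a defect compatible with supersymmetry takes BPS branes to BPS branes, multiplying their central charges by its quantum dimension.

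Angius, Giaccari and Volpato studied such defects in K3 sigma models \cite{AGV}. They argued, at a physical level of rigour, that a generic model has only multiples of the identity defect. They also observed that orbifolds of torus models have continuous families of simple defects, and they conjectured the converse \cite[Section~4.5]{AGV}: a K3 model with a continuum of defects is an orbifold of a torus model, possibly in the generalised sense of \cite{FFRS}.

For us a \textsl{K3 model} is a complex projective K3 surface $X$ with a stability condition $\sigma$ in Bridgeland's distinguished component. A \textsl{defect} is a Fourier-Mukai functor which, together with its adjoint, preserves semistable objects and their phases, and multiplies the central charge $Z$ and the symplectic form by one real number $d$. For actions of fusion categories, compatibility with a stability condition was studied in \cite{DHL}. Here no finiteness or semisimplicity is assumed, since these are the properties in question.

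We consider the defects that also multiply a given nonzero isotropic Mukai vector by $d$. Our main result, Theorem~\ref{thm:main} combined with Proposition~\ref{prop:reduce}, leaves two possibilities. Either these defects lie in a fusion category of defects whose simple objects $K_i$ satisfy
\[
d(K_i)\in\mathbb Z\,,\qquad \sum_i d(K_i)^2\le 960\,,
\]
or there is an equivalence
\[
D(X)\cong D([A/H],\alpha)
\]
with the twisted derived category of the quotient of an abelian surface by a finite group, under which $\sigma$ is induced from $A$. The first case extends Mukai's sharp bound to non-invertible symmetries. In the second case there is a continuum of defects.

There are two applications. Suppose that $X$ has no real multiplication and that the image of $Z$ has rank at least five. Then one isotropic vector is preserved by \textsl{all} defects, so the conjecture holds for $(X,\sigma)$, and ordinary orbifolds suffice (Corollary~\ref{cor:conjecture}). Secondly, in \textsl{every} K3 model a defect acting on cohomology as a scalar is a sum of copies of the identity (Theorem~\ref{thm:scalar}). This was known for autoequivalences \cite{Huy16}. It implies the genericity claim of \cite{AGV}, even when the surface $X$ is held fixed.

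We do not prove the conjecture for all K3 models. Defects which preserve no isotropic vector lie outside our method. These include all defects of irrational dimension, such as the Fibonacci defects discussed in \cite{AGHV}. Our theorems concern derived categories, and their interpretation in conformal field theory rests on the usual conjectural dictionary.

The paper is organised as follows. Section~\ref{sec:background} collects background material. In Section~\ref{sec:isotropic} an isotropic vector is used to present a K3 model on an orbifold. Section~\ref{sec:isometries} shows that defects are supported on local isometries of a Ricci-flat metric, and Section~\ref{sec:sectors} determines them on a covering orbifold. The main theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:applications}.

\section{Background}\label{sec:background}

We work over $\C$ and write $D(-)$ for the bounded derived category of coherent sheaves, possibly twisted by a Brauer class. An object and its Mukai vector are denoted by the same symbol.

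\subsection{K3 models and defects}

Let $X$ be a projective K3 surface, $N$ the algebraic part of its Mukai lattice, and $\eta$ a generator of $H^{2,0}(X)$. The pairing $(E,F)=-\chi(E,F)$ has signature $(2,\rho(X))$ on $N$. Let $\sigma=(Z,\cP)$ lie in the distinguished component of the space of stability conditions \cite{Bri08}. Then $Z=(\Omega,-)$, where the real and imaginary parts of $\Omega\in N_\C$ span a positive plane, and $Z$ is nonzero on classes of square $-2$. We call $|Z|$ the \textsl{mass}.

Since the kernel of $Z$ on $N_\R$ is negative definite, only finitely many classes of square at least $-2$ have mass below a given bound. Stable objects have square at least $-2$. By Serre duality, non-isomorphic stable objects of the same phase satisfy
\begin{equation}\label{eq:positive}
(E,F)=\dim\Ext^1(E,F)=\dim\Ext^*(E,F)\ge0\,.
\end{equation}

A kernel $K\in D(X\times X)$ defines a functor $\Phi_K$. Let $K^\dagger$ be $K^\vee[2]$ with the factors exchanged. It is both left and right adjoint to $K$, and the induced maps on cohomology are adjoint for the Mukai pairing \cite{CW,Huy06}.

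\begin{definition}
A \textsl{defect} of $(X,\sigma)$ is a kernel $K$ such that
\begin{enumerate}
\item $\Phi_K$ and $\Phi_{K^\dagger}$ map every $\cP(\phi)$ to itself;
\item both functors multiply $\Omega$ and $\eta$ by the same real number $d=d(K)$.
\end{enumerate}
The defect \textsl{preserves} $w\in N$ if both functors also multiply $w$ by $d$. We write $\cT_w\subset D(X\times X)$ for the full subcategory of defects preserving $w$.
\end{definition}

Thus $Z\circ\Phi_K=dZ$, and $d>0$ unless $K=0$. The category $\cT_w$ is closed under sums, composition and adjoints. The action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$ on $\sigma$ does not change the defects. Given an isotropic $v\ne0$ we may therefore assume
\begin{equation}\label{eq:normal}
(\Omega,\Omega)=0\,,\qquad Z(v)=-1\,.
\end{equation}

We will use the following uniqueness principle. Let $\mathbb H$ be the union of the open upper half-plane and the negative real axis.

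\begin{lemma}\label{lem:unique}
Let $\cC$ be the heart of a bounded t-structure and $Z\colon K_0(\cC)\to\C$ a homomorphism. There is at most one heart $\cA$ of a bounded t-structure whose objects have $\cC$-cohomology only in degrees $-1,0$ and whose nonzero objects are mapped by $Z$ into $\mathbb H$.
\end{lemma}

\begin{proof}
Such a heart is the tilt of $\cC$ at the torsion pair $(\cA\cap\cC,\cA[-1]\cap\cC)$, see \cite[Lemma~1.1.2]{Pol}. Hence $\cA\cap\cC$ consists of the objects of $\cC$ all of whose nonzero quotients are mapped into $\mathbb H$.
\end{proof}

\subsection{Moduli spaces}

We need three results from \cite[Theorem~6.8, Section~7, Lemma~3.3]{BM}.
\begin{itemize}
\item[(M1)] Every nonzero $w\in N$ with $w^2\ge0$ is the class of a $\sigma$-semistable object.
\item[(M2)] Let $v$ be primitive and isotropic, and assume \eqref{eq:normal}. There are a twisted projective K3 surface $(Y,\alpha)$ and a Fourier-Mukai equivalence $D(X)\cong D(Y,\alpha)$ under which the skyscrapers $\cO_y$ are $\sigma$-semistable of class $v$ and phase one. Here $Y$ is the moduli space for a generic stability condition near $\sigma$.
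\item[(M3)] Let $\omega$ be the image of $\Ima\Omega$ in $v^\perp/v\cong H^2(Y,\R)$, so that $\omega^2>0$. Then $\omega\cdot C\ge0$ for every irreducible curve $C\subset Y$, with equality if and only if the skyscrapers of general points of $C$ have the same stable factors.
\end{itemize}
The identification of $v^\perp/v$ uses the Hodge isometry of \cite{HS}. It takes $\eta$ to the class of a symplectic form on $Y$, which we also call $\eta$.

\subsection{Symplectic orbifolds}

Let $Y_0$ be a projective surface with ADE singularities and trivial canonical bundle, and let $\cY$ be the associated smooth orbifold. Near a point $y$ it has a chart $[B_y/G_y]$, with $B_y$ a ball and $G_y\subset\mathrm{SL}_2(\C)$ finite. A \textsl{twisted sector} is a pair $(y,g)$ with $1\ne g\in G_y$. Our Brauer classes $\alpha$ come from $Y_0$, and we trivialise them locally on $Y_0$. The simple sheaves at $y$ are then the irreducible representations of $G_y$. We write $v$ for the class of an ordinary point, which is also the class of each regular representation.

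We use the following facts.
\begin{itemize}
\item[(O1)] Every ample real class contains a Ricci-flat orbifold K\"ahler form $\kappa$. It is real analytic in the charts, and $\kappa^2$ is a constant multiple of $\eta\wedge\bar\eta$. This is Yau's theorem for orbifolds, see \cite{Cam}.
\item[(O2)] If $\pi_1(\cY)$ is infinite, then $\cY=[\C^2/\pi_1(\cY)]$, where the group acts by affine maps and its translations form a lattice of finite index \cite{Cam}.
\item[(O3)] Slope stable vector bundles on $\cY$ admit Hermite-Einstein metrics \cite{ES}.
\end{itemize}
It follows that, for any polarisation, the cotangent bundle $T^*_{\cY}$ is semistable of degree zero, and that tensoring with it preserves semistability.

\begin{lemma}\label{lem:flat}
Let $\cE_j$ be finitely many torsion-free semistable sheaves of degree zero on $\cY$ with $\sum_j\ch_2(\cE_j)=0$. Then each $\cE_j$ is an iterated extension of unitary flat bundles.
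\end{lemma}

\begin{proof}
Passing to Jordan-H\"older factors, assume that the $\cE_j$ are stable. By (O3) and Chern-Weil theory, $\ch_2(\cE_j)\le\ch_2(\cE_j^{\vee\vee})\le0$. Both inequalities must be equalities, so $\cE_j$ is locally free and its Hermite-Einstein connection is flat.
\end{proof}

For twisted K-theory classes $a,b$, the Riemann-Roch theorem \cite{Kaw} reads
\[
\chi(a,b)=\int_{\cY}\ch(a^\vee\otimes b)\operatorname{td}(\cY)
+\sum_{(y,g)}\frac{\tr(g\mid a_y^\vee\otimes b_y)}{|G_y|\det(1-g)}\,,
\]
where the sum is over twisted sectors and $b_y$ is the derived fibre. Call a class $b$ with complex coefficients \textsl{free} if $\tr(g\mid b_y)=0$ in all twisted sectors. The simple sheaf $\rho$ has traces $\chi_\rho(g)\det(1-g)$, and $\det(1-g)\ne0$. Hence every class is the sum of a free class and a linear combination of simple sheaves. If $b$ is free and $e$ is an untwisted class with numerically trivial $c_1$, the formula gives the numerical equivalence
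\begin{equation}\label{eq:RR}
e\otimes b\equiv\rk(e)\,b+\rk(b)\ch_2(e)\,v\,.
\end{equation}

\section{Isotropic charges}\label{sec:isotropic}

\subsection{Reduction to D0-charges}

A \textsl{D0-charge} is a primitive isotropic $v\in N$ such that $(v,s)\ge0$ for every stable object $s$ with $Z(s)\in\R_{>0}Z(v)$.

\begin{proposition}\label{prop:reduce}
For every nonzero isotropic $w\in N$ there is a D0-charge $v$ with $\cT_w\subset\cT_v$.
\end{proposition}

\begin{proof}
We may assume that $w$ is primitive and $Z(w)<0$. Call a class \textsl{nef} if it pairs nonnegatively with all stable objects of phase one, and suppose that $w$ is not nef. It suffices to find a primitive isotropic $w'$ with $Z(w)<Z(w')<0$ and $\cT_w\subset\cT_{w'}$, since this step can only be repeated finitely often.

By (M1), $w$ is represented by a formal sum of stable objects of phase one. By \eqref{eq:positive} this sum has a Zariski decomposition $P+Q$, which is a matter of linear algebra \cite{BCK}. Here $P$ is nef, $Q=\sum q_is_i\neq0$ with $q_i>0$, the matrix $(s_i,s_j)$ is negative definite, and $(P,s_i)=0$.

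Let $Q'$ be a nonnegative formal combination of stable objects of phase one such that $w-Q'$ is nef, and let $Q''$ be its part involving the $s_i$. Then $(Q''-Q,s_i)\le(Q'-Q,s_i)\le0$ for all $i$. Negative definiteness and \eqref{eq:positive} give $Q''\ge Q$, so $Q'\ge Q$.

Let $0\ne K\in\cT_w$, and let $\Phi$ be $\Phi_K$ or its adjoint. It acts on formal combinations by taking stable factors. The class $\Phi P$ is nef by adjunction, so $d^{-1}\Phi Q\ge Q$. The two sides have equal mass, whence $\Phi Q=dQ$ as formal combinations. In particular $\Phi$ preserves the category $\mathcal R$ of iterated extensions of the $s_i$.

The $s_i$ are spherical and their Ext-graph is a union of Dynkin diagrams. The derived endomorphism algebra of $\bigoplus s_i$ is formal \cite{Dav}, so $\mathcal R$ is the category of finite-dimensional modules over the preprojective algebra of this graph. That algebra is self-injective, and its Nakayama functor $\nu$ permutes the simple modules as $-w_0$ permutes the simple roots, where $w_0$ is the longest element of the Weyl group \cite{BBK}. For $U\in\mathcal R$ projective and $M\in\mathcal R$, the two adjunctions give
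\[
\Hom(M,\nu\Phi U)=\Hom(\Phi U,M)^\vee=\Hom(U,\Phi^\dagger M)^\vee
=\Hom(\Phi^\dagger M,\nu U)=\Hom(M,\Phi\nu U)\,.
\]
So the exact functors $\Phi$ and $\nu$ commute, and $K$ preserves
\[
w':=w_0(w)=P-\nu Q=w-Q-\nu Q\,.
\]
This class is primitive, isotropic and independent of $K$, and $Z(w')>Z(w)$. Finally, $\ker\Ima Z\subset N_\R$ is hyperbolic. Reflections in roots preserve each half of its light cone, and $Z$ has constant sign on each half. Thus $Z(w')<0$.
\end{proof}

In particular every K3 model has a D0-charge. From now on we fix one, called $v$, and assume \eqref{eq:normal}.

\subsection{The target orbifold}

The next result is close to the descriptions of perverse sheaves and of stability conditions near Kleinian singularities in \cite{Yos,Bri09}. We include a proof of the form we need.

\begin{proposition}\label{prop:orbifold}
Let $E\subset Y$ be the union of the curves orthogonal to $\omega$. It contracts to the singular points of a projective surface $Y_0$ with ADE singularities, on which $\omega$ is ample. There is a Fourier-Mukai equivalence $D(Y,\alpha)\cong D(\cY,\alpha)$, supported over the diagonal of $Y_0$ and equal to the identity away from $E$, under which all simple sheaves on $\cY$ are $\sigma$-stable of phase one.
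\end{proposition}

\begin{proof}
The first assertion follows from the Hodge index theorem, (M3) and the Nakai criterion.

\textsl{Skyscrapers outside $E$ are stable.} Let $s$ be a stable factor of a non-stable $\cO_y$. Since $v$ is a D0-charge and $v^2=0$, we have $(s,v)=0$. The lattice $v^\perp\cap\ker\Ima Z$ is negative semidefinite with radical $\mathbb Zv$, and $s$ has mass less than one, so $s$ is spherical. By \eqref{eq:positive} it is determined by its class, so there are finitely many such $s$. By (M3), every curve consisting of non-stable points lies in $E$. In particular some skyscraper is stable. By \eqref{eq:positive}, the support of $s$ contains no stable point. It is connected and is not a point, so it lies in $E$. This proves the claim.

\textsl{The stability condition restricts to complexes supported on $E$.} Call this category $D_E$, and put $\cH=\cP((0,1])$. If $F'\in\cH$, then for all but finitely many $y\notin E$ the groups $\Ext^i(F',\cO_y)$ vanish for $i\ne0,1$. Hence, for $F\in D_E$ and all but finitely many $y\notin E$, the spectral sequence computing $\Ext^*(F,\cO_y)=0$ from the $\cH$-cohomology objects of $F$ degenerates. These objects are therefore supported on the union of $E$ and a finite set. The part on the finite set splits off, so it vanishes. Since $\Ima Z=0$ on $D_E$, we conclude that $\cA=\cP(1)\cap D_E$ is the heart of a bounded t-structure on $D_E$. The stable factors of an object of $\cA$ are orthogonal to $v$, so by \eqref{eq:positive} and the same splitting they lie in $\cA$. Thus the simple objects of $\cA$ are stable.

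\textsl{Comparison with the orbifold.} The class $\alpha$ lifts to $Y_0$ by the Leray spectral sequence. The McKay equivalence \cite{BKR} is linear over $Y_0$, so it can be twisted by this lift. It turns the sheaves of finite length at orbifold points into a heart $\cA'\subset D_E$ containing all $\cO_y$ with $y\in E$. Over each singular point, the classes of its simple objects are the simple roots of an affine root system with null root $v$.

Any heart in $D_E$ containing these skyscrapers is a tilt of the standard heart. Indeed its objects have $\Ext^i(-,\cO_y)=0$ for $i\notin[0,2]$, and their cohomology in degree $-2$ is both torsion and torsion-free. In particular each simple object $S$ of $\cA'$ is a sheaf or a sheaf shifted by one.

Suppose that $Z(S)>0$, and let $T_S$ be the spherical twist. If $S$ is a sheaf then $\Hom(\cO_y,S)=0$, since otherwise $S$ would have an endomorphism factoring nontrivially through $\cO_y$. The triangle defining the twist then shows that $T_S\cO_y\in\cA'$. If $S$ is a shifted sheaf then $\Hom(S,\cO_y)=0$, and dually $T_S^{-1}\cO_y\in\cA'$. So one of the hearts $T_S^{\mp1}\cA'$ again contains the skyscrapers. Passing to it lowers by one the number of positive real roots with $Z>0$, which is finite because $Z(v)=-1$. After finitely many twists, $Z$ is negative on all simple objects. Then $\cA'=\cA$ by Lemma~\ref{lem:unique}.
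\end{proof}

We henceforth regard $\sigma$ as a stability condition on $D(\cY,\alpha)$, and defects as twisted complexes on $\cY\times\cY$. Note that $(F,v)=-\rk F$.

\begin{lemma}\label{lem:heart}
A stable object of phase one is a simple sheaf or a vector bundle shifted by one. The heart $\cH=\cP((0,1])$ is a tilt of the category of sheaves. It contains all torsion sheaves, and the cohomology of its objects in degree $-1$ is torsion-free.
\end{lemma}

\begin{proof}
We follow \cite[Lemma~10.1]{Bri08}. Let $F\in\cH$ be stable and not a simple sheaf. For every simple sheaf $s$, stability and Serre duality give $\Ext^i(F,s)=0$ for $i\ne0,1$, and also for $i=0$ if $F$ has phase one. So $F$ is locally a complex of vector bundles in degrees $-1,0$, or in degree $-1$ alone. Thus $\cH$ is the tilt at a torsion pair whose second member consists of torsion-free sheaves, and the lemma follows.
\end{proof}

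\begin{lemma}\label{lem:curve}
Let $C\subset Y_0$ be a smooth irreducible curve avoiding the singular points. A twisted line bundle $F$ on $C$ of sufficiently large degree is $\sigma$-semistable.
\end{lemma}

\begin{proof}
Suppose that for arbitrarily large degrees there is a stable subobject $F'\subset F$ in $\cH$ of larger phase. By Lemma~\ref{lem:heart} it is a sheaf. If it were torsion it would be a subsheaf of $F$, which cannot have larger phase. So $(F',v)\le-1$, and $0<\Ima Z(F')\le\omega\cdot C$. The phase of $F'$ tends to one without reaching it. As there are finitely many stable classes of bounded mass, $t=-\Rea Z(F')$ tends to infinity.

Decompose $N_\R$ into the positive plane of $\Omega$ and its negative definite complement. The positive part of $F'$ is $tv_++u$, with $u\perp v_+$ bounded. From $v^2=0$, $(F',F')\ge-2$ and the Cauchy-Schwarz inequality we obtain
\[
(F',v)\ge t|v_+|^2-|v_+|\sqrt{t^2|v_+|^2+|u|^2+2}\,.
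\]
The right-hand side tends to zero, a contradiction.
\end{proof}

\section{Defects and isometries}\label{sec:isometries}

In this section $K\in\cT_v$ is a defect of dimension $d$, and $p,q$ denote the two projections.

\begin{lemma}\label{lem:sheaf}
The kernel $K$ is a Cohen-Macaulay sheaf of dimension two, flat over the first factor, with support finite over both factors. Its general fibre has length $d$. In particular $d$ is an integer.
\end{lemma}

\begin{proof}
For a simple sheaf $s$, the object $\Phi_Ks$ lies in $\cP(1)$ and $(\Phi_Ks,v)=d\,(s,v)=0$. By Lemma~\ref{lem:heart} it is a sheaf of finite length. Hence all derived fibres of $K$ over the first factor are sheaves of finite length. By \cite[Lemma~3.31]{Huy06}, applied in charts, $K$ is a sheaf which is flat and finite over that factor, and so it is Cohen-Macaulay. The same holds for $K^\dagger$, which has the transposed support. A general fibre therefore avoids the orbifold points, and its class is $dv$.
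\end{proof}

Let $\kappa$ be the Ricci-flat form in the class $\omega$.

\begin{proposition}\label{prop:isometry}
At the centre of any chart $B_y\times B_{y'}$, the germ of the support of $K$ is a finite union of graphs of biholomorphic maps preserving $\kappa$ and $\eta$.
\end{proposition}

\begin{proof}
Let $S_i$ be resolutions of the components of the support in $Y_0\times Y_0$, chosen to map to $Y\times Y$, and let $m_i>0$ be the generic lengths of $K$ along them. The dual sheaf $K^\dagger$ has the same generic lengths, so Lemma~\ref{lem:sheaf} gives
\[
\sum_im_i\deg(p|_{S_i})=d=\sum_im_i\deg(q|_{S_i})\,.
\]
The corresponding kernel on $Y\times Y$ is supported in dimension two. It acts on $v^\perp/v=H^2(Y)$ through its cycle, which is $\sum m_i[S_i]$ up to products of exceptional curves. Those products do not contribute when paired with $\omega$, $\eta$ or $\bar\eta$. For $a,b$ among these three classes we therefore have
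\begin{equation}\label{eq:cycle}
\sum_im_i\int_{S_i}p^*a\wedge q^*b=(\Phi_Ka,b)=d\,(a,b)\,.
\end{equation}
It follows that
\[
\sum_im_i\int_{S_i}(p^*\eta-q^*\eta)\wedge\overline{(p^*\eta-q^*\eta)}=0\,,
\qquad
\sum_im_i\int_{S_i}(p^*\omega-q^*\omega)^2=0\,.
\]
The first identity gives $p^*\eta=q^*\eta$ on each $S_i$, so the two projections have equal degree. Then $p^*\omega-q^*\omega$ is orthogonal to $p^*\omega+q^*\omega$, which has positive square. By the Hodge index theorem and the second identity, $p^*\omega=q^*\omega$ in $H^2(S_i,\R)$.

The positive currents $p^*\kappa$ and $q^*\kappa$ on $S_i$ have bounded local potentials and lie in the same big class. By (O1) they have the same Monge-Amp\`ere measure. Such currents coincide \cite[Theorem~A]{BEGZ}. Thus at a general point the support is the graph of a local isometry $f$.

Take such a point $(x,x')$ on an irreducible component of the germ, very near the centre. The map $\exp_{x'}\circ\,df_x\circ\exp_x^{-1}$ is real analytic on a ball around the centre whose radius does not depend on $x$, and it agrees with $f$ near $x$. So it is holomorphic and preserves $\kappa$ and $\eta$. Its graph shares an open set with the given component, so the two germs coincide.
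\end{proof}

We call these maps the \textsl{branches} of $K$ at $(y,y')$. A nontrivial element of $\mathrm{SU}(2)$ has no eigenvalue $1$, so distinct branches meet only at the centre. A module of depth two is the module of its sections on the punctured spectrum. Hence in each chart $K$ is the direct sum of sheaves supported on the individual branches.

The stabiliser of a branch in $G_y\times G_{y'}$ injects into both factors. So each component $\cW$ of the normalised support is an orbifold on which $p$ and $q$ are finite covering maps. The sheaf $K$ splits globally according to these components.

\begin{lemma}\label{lem:summand}
The category $\cT_v$ is closed under direct summands.
\end{lemma}

\begin{proof}
A summand $K'$ of $K$ preserves each $\cP(\phi)$, as does its adjoint. Write $Z=a+ib$ and $Z\circ\Phi_{K'}=a'+ib'$. By (M1), $ab'=a'b$ on all classes of positive square, and these are Zariski dense in $N_\R$. As $a,b$ are linearly independent, $Z\circ\Phi_{K'}=d'Z$ for some real $d'$. Evaluating on a general point shows that $d'$ is the length of a general fibre and that $\Phi_{K'}v=d'v$. The adjoint gives the same number, because $p$ and $q$ have equal degree on each $S_i$. Finally $p^*\eta=q^*\eta$, so the first equality in \eqref{eq:cycle} shows that both functors multiply $\eta$ by $d'$.
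\end{proof}

\section{Twisted sectors}\label{sec:sectors}

\subsection{A maximum principle}

Let $M_{y,y'}$ be the fibre of $K$ over the centre of $B_y$, localised at the centre of $B_{y'}$. It is a representation of $G_y\times G_{y'}$ and a direct sum $\bigoplus_fM_f$ over the branches. The element $(g,g')$ maps $M_f$ to $M_{g'fg^{-1}}$.

\begin{definition}
Let $\Sigma$ be a set of twisted sectors, given by conjugation-invariant subsets $\Sigma_y\subset G_y$. A defect $K\in\cT_v$ \textsl{respects} $\Sigma$ if $f\Sigma_yf^{-1}=\Sigma_{y'}$ for every branch $f$ at every point $(y,y')$, and if $\Sigma_y$ acts trivially on $M_f$ when $y=y'$ and $f$ is the identity.
\end{definition}

An additive function $m$ on sheaves of finite length, with value one on all regular representations, has the form
\[
m(F)=\sum_y\frac1{|G_y|}\sum_{g\in G_y}\mu_y(g)\tr\big(g\mid H^0(B_y,F)\big)
\]
for class functions $\mu_y$ with $\mu_y(1)=1$. Let $\Sigma(m)$ be the set of twisted sectors at which $|\mu_y(g)|$ is nonzero and maximal among all twisted sectors.

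\begin{lemma}\label{lem:maximum}
If $\Phi_K$ and $\Phi_{K^\dagger}$ both multiply $m$ by $d$, then $K$ respects $\Sigma(m)$.
\end{lemma}

\begin{proof}
For a representation $\rho$ of $G_y$, the part of $\Phi_K\rho$ at $y'$ is $(M_{y,y'}\otimes\rho)^{G_y}$. The hypothesis therefore says that
\[
d\,\mu_y(g)=\sum_{y'}\frac1{|G_{y'}|}\sum_{g'\in G_{y'}}\mu_{y'}(g')\tr\big((g,g')\mid M_{y,y'}\big)\,.
\]
A branch $f$ contributes to the trace only if $g'=fgf^{-1}$, and then by at most $\dim M_f$ in absolute value. Taking $g=1$ gives $d=\sum_{y'}|G_{y'}|^{-1}\sum_f\dim M_f$.

For $(y,g)\in\Sigma(m)$ we thus have equality in the triangle inequality. For every branch $f$, the element $g'=fgf^{-1}$ must lie in $G_{y'}$, define a sector in $\Sigma(m)$, and satisfy
\[
\mu_{y'}(g')\tr\big((g,g')\mid M_f\big)=\mu_y(g)\dim M_f\,.
\]
When $f$ is the identity this says that $g$ acts trivially on $M_f$. The inclusion $f\Sigma_yf^{-1}\subset\Sigma_{y'}$ becomes an equality on applying the argument to $K^\dagger$.
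\end{proof}

We use the lemma for two classes $\cC$ of defects.
\begin{itemize}
\item[(a)] $\cC=\cT_v$, with $m=-Z$ and $\Sigma=\Sigma(m)$.
\item[(b)] $\cC$ consists of the defects acting on cohomology as scalars. We take $\mu_y\equiv1$, so that $\Sigma$ is the set of all twisted sectors. This $m$ depends only on the class in $N$, since the only relations among the classes of simple sheaves identify the regular representations with $v$.
\end{itemize}
In both cases $\cC$ is closed under composition and adjoints, and its members respect $\Sigma$.

Let $G$ be the quotient of $\pi_1(\cY)$ by the normal subgroup generated by $\Sigma$, and let $c\colon\tY\to\cY$ be the corresponding covering. \textsl{For the rest of this section we assume that $G$ is finite.}

The group $\pi_1(\tY)$ is generated by elements of finite order. Hence $H^1(\tY,\cO)=0$, there are no holomorphic one-forms or vector fields on $\tY$, and its minimal resolution is a K3 surface. The group $\Gamma$ of automorphisms of $\tY$ preserving $\kappa$ and $\eta$ is compact and discrete, so it is finite. Mukai's classification \cite{Muk} gives
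\begin{equation}\label{eq:960}
|\Gamma|\le960\,.
\end{equation}

\subsection{Defects on the diagonal}

\begin{lemma}\label{lem:diagonal}
Let $V\in\cT_v$ respect $\Sigma$ and be supported over the diagonal of $Y_0$. Then $V=\Delta_*\cE$ for a vector bundle $\cE$ on $\cY$ with $c^*\cE$ trivial.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of the reduced support, and let $V_j$ be the saturation of $I^jV$ in $V$, so that $V/V_j$ is pure. Since $V$ splits into its branches, $V_j/V_{j+1}=\Delta_*\cE_j$ for untwisted torsion-free sheaves $\cE_j$ on $\cY$. Multiplication by the ideal of each branch gives generically surjective maps
\begin{equation}\label{eq:higgs}
T^*_{\cY}\otimes\cE_j\longrightarrow\cE_{j+1}\,.
\end{equation}

On K-theory $V$ acts by tensoring with $e=\sum_j[\cE_j]$, which has rank $d$. Thus $Z(e\otimes b)=dZ(b)$ for all $b$. Taking line bundles on smooth ample curves for $b$ shows that $c_1(e)$ is numerically trivial. Taking a free class of nonzero rank and using \eqref{eq:RR} then gives $\ch_2(e)=0$.

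Fix a polarisation, and let $\mathcal Q$ be a nonzero torsion-free quotient of $\cE_0$. Choose a general curve $C$ in a large multiple of the polarisation, and a semistable line bundle $F$ on $C$ as in Lemma~\ref{lem:curve}. The torsion sheaf $\Phi_VF$ is semistable of the same phase as $F$. It surjects onto $\mathcal Q\otimes F$, and by Lemma~\ref{lem:heart} this is also a surjection in $\cH$. Since
\[
Z(\mathcal Q\otimes F)=\rk(\mathcal Q)\,Z(F)-\deg(\mathcal Q|_C)\,,
\]
we obtain $\deg\mathcal Q\ge0$.

By \eqref{eq:higgs} and induction, no $\cE_j$ has a quotient of negative degree. Their degrees sum to zero, so they are all semistable of degree zero. By Lemma~\ref{lem:flat} they are iterated extensions of unitary flat bundles. The fibres of these bundles at $y$ are subquotients of $M_{\mathrm{id}}$, so $\Sigma$ has trivial monodromy and the flat bundles become trivial on $\tY$. As $H^1(\tY,\cO)=0$, each $c^*\cE_j$ is trivial. The maps \eqref{eq:higgs} now vanish, because $\tY$ has no vector fields. Hence $\cE_j=0$ for $j>0$.
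\end{proof}

\subsection{Defects on the covering}

\begin{proposition}\label{prop:cover}
There are invertible kernels $\Theta_\gamma$ on $\tY\times\tY$, indexed by a subset of $\Gamma$, such that $\Theta_\gamma$ is a sheaf of generic length one on the graph of $\gamma$, and $(c\times c)^*K$ is a direct sum of copies of the $\Theta_\gamma$ for every $K\in\cC$.
\end{proposition}

\begin{proof}
Let $\cW$ be a component of the normalised support of $K$. Since $K$ respects $\Sigma$, the elements of $\Sigma$ have trivial monodromy in both coverings $p,q\colon\cW\to\cY$, and they lift to the same set of twisted sectors of $\cW$. The normal subgroup of $\pi_1(\cW)$ generated by this set is mapped isomorphically onto $\pi_1(\tY)$ by both $p$ and $q$. The associated covering of $\cW$ is therefore identified with $\tY$ in two ways, which differ by an element of $\Gamma$. So $(c\times c)^*K$ is supported on graphs of elements of $\Gamma$. These meet in finitely many points, whence
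\[
(c\times c)^*K=\bigoplus_{\gamma\in\Gamma}K_\gamma\,.
\]

The group $G$, acting on the second factor, permutes the indices freely. It follows that the kernel of $c_*\Phi_{K_\gamma}$ is a summand of the kernel of $\Phi_Kc_*$. The identity is a summand of $c^*c_*$. Thus, for $K,K'\in\cC$, the kernel $K_\gamma^\dagger\circ K'_\gamma$ is a summand of $(c\times c)^*(K^\dagger\circ K')$, and it is supported on the diagonal. By Lemma~\ref{lem:summand}, we may apply Lemma~\ref{lem:diagonal} to the diagonal summand of $K^\dagger\circ K'$. This gives
\begin{equation}\label{eq:trivial}
K_\gamma^\dagger\circ K'_\gamma\cong\cO_\Delta^{\oplus rr'}\,,
\end{equation}
where $r,r'$ are the generic lengths of $K_\gamma,K'_\gamma$.

Take $K'=K$ and a general point $x$. By adjunction and \eqref{eq:trivial}, evaluation is an isomorphism $\End(K_\gamma)\cong\End(\Phi_{K_\gamma}\cO_x)$ of algebras of dimension $r^2$. The sheaf $\Phi_{K_\gamma}\cO_x$ has length $r$, so this is a full matrix algebra. If $r>0$ we obtain $K_\gamma=\Theta_\gamma^{\oplus r}$ with $\Theta_\gamma^\dagger\circ\Theta_\gamma\cong\cO_\Delta$. The same argument for $K^\dagger$ shows that $\Theta_\gamma$ is invertible. By \eqref{eq:trivial} it does not depend on $K$.
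\end{proof}

\section{Torus orbifolds}\label{sec:main}

\begin{definition}
We call $(X,\sigma,v)$ a \textsl{torus orbifold} if the presentation of Proposition~\ref{prop:orbifold} has the following form.
\begin{enumerate}
\item $\cY=[A/H]$ for an abelian surface $A$ and a finite group $H$ of symplectic automorphisms containing no nontrivial translation. Let $u\colon A\to\cY$ be the quotient map.
\item There is an $H$-invariant numerical stability condition $(Z_A,\cP_A)$ on $D(A,u^*\alpha)$, with skyscrapers stable of phase one, such that
\begin{equation}\label{eq:induced}
Z=|H|^{-1}Z_A\circ u^*\,,\qquad
\cP(\phi)=\{F\mid u^*F\in\cP_A(\phi)\}\,.
\end{equation}
\end{enumerate}
\end{definition}

The following construction is the counterpart of the continuous defects in \cite[Section~4]{AGV}.

\begin{lemma}\label{lem:continuum}
For a torus orbifold and $L\in\operatorname{Pic}^0(A)$, the kernel $K_L=\Delta_*u_*L$ lies in $\cT_v$ and has dimension $|H|$. For general $L$ we have $\End(K_L)=\C$, and $K_L\cong K_{L'}$ only if $L,L'$ lie in the same $H$-orbit.
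\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:heart} applies on $A$. By Lemma~\ref{lem:unique}, tensoring with $L$ therefore preserves $(Z_A,\cP_A)$. We have
\[
u^*\Phi_{K_L}F\cong\bigoplus_{h\in H}h^*L\otimes u^*F\,.
\]
So $\Phi_{K_L}$ preserves each $\cP(\phi)$ and multiplies $Z$ by $|H|$. Its cycle is $|H|$ times the diagonal, so it multiplies $v$ and $\eta$ by $|H|$. Its adjoint is $K_{L^{-1}}$. The remaining assertions follow from $\Hom(K_L,K_{L'})=\bigoplus_h\Hom(h^*L,L')$, as $H$ acts faithfully on $\operatorname{Pic}^0(A)$.
\end{proof}

Now let $\Sigma$ and $G$ be as in case (a) of Section~\ref{sec:sectors}.

\begin{lemma}\label{lem:infinite}
If $G$ is infinite, then $(X,\sigma,v)$ is a torus orbifold.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\pi_1(\cY)$ be the lattice of translations given by (O2). Put $A=\C^2/\Lambda$ and $H=\pi_1(\cY)/\Lambda$. The normal subgroup generated by a twisted sector $g$ contains $(1-g)\Lambda$, so it has finite index. Hence $\Sigma$ is empty, which means that $Z(\rho)=-\dim\rho/|G_y|$ for every representation $\rho$ of every $G_y$.

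The bundle $u_*\cO_A$ is flat, and its fibres are multiples of regular representations. Thus $Z\circ u_*u^*=|H|Z$ holds on simple sheaves by the formula just obtained, and on free classes by \eqref{eq:RR}. So $u_*u^*\Omega=|H|\Omega$.

Consequently $\Omega_A=u^*\Omega$ is isotropic and pairs to $-1$ with a point. It therefore has the form $\exp(B+iu^*\omega)$, with $u^*\omega$ ample. On a twisted abelian surface every such vector is the central charge of a stability condition $(Z_A,\cP_A)$ whose skyscrapers are stable of phase one; see \cite[Section~15]{Bri08} and \cite[Section~3.1]{HMS}. By Lemma~\ref{lem:unique} it is $H$-invariant.

The formulas \eqref{eq:induced} now define a stability condition on $D(\cY,\alpha)$, because Harder-Narasimhan filtrations descend \cite{Pol,MMS}. Its central charge is $Z$, and its heart is a tilt of the category of sheaves. By Lemmas~\ref{lem:unique} and~\ref{lem:heart} it equals $\sigma$.
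\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\sigma)$ be a K3 model and $v$ a D0-charge. All defects in $\cT_v$ have integral dimension, and exactly one of the following holds.
\begin{enumerate}
\item $\cT_v$ is a fusion category whose simple objects satisfy $\sum_id(K_i)^2\le960$.
\item $(X,\sigma,v)$ is a torus orbifold, and $\cT_v$ contains a two-dimensional family of defects with endomorphism ring $\C$, in which each isomorphism class occurs finitely often.
\end{enumerate}
\end{theorem}

\begin{proof}
Integrality is Lemma~\ref{lem:sheaf}, and the two cases exclude each other. If $G$ is infinite, then (ii) holds by Lemmas~\ref{lem:infinite} and~\ref{lem:continuum}.

Suppose that $G$ is finite. The sums of the sheaves $\Theta_\gamma$ of Proposition~\ref{prop:cover} form a semisimple category with finitely many simple objects. By descent, $\cT_v$ is a full subcategory of its category of $G\times G$-equivariant objects, which is again finite and semisimple. Since $\cT_v$ is closed under sums, summands, composition and adjoints, and its unit is simple, it is a fusion category.

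A simple equivariant object is given by a double coset $G\gamma G$ and an irreducible projective representation $W$ of the stabiliser $G_\gamma\subset G\times G$, with a cocycle determined by $\gamma$. The general fibre of the corresponding sheaf on $\cY\times\cY$ has length $|G|\dim W/|G_\gamma|$. The squares of these numbers, summed over $W$, give $|G|^2/|G_\gamma|=|G\gamma G|$. Summing over double cosets and using \eqref{eq:960} yields $\sum_id(K_i)^2\le|\Gamma|\le960$.
\end{proof}

\begin{remark}
The bound is attained by a K3 surface with a symplectic action of the group $M_{20}$ of order $960$ \cite{Muk}, together with the stability condition defined by a large invariant ample class.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The continuum conjecture}

The Hodge endomorphisms of the rational transcendental lattice form a field, embedded in $\C$ by its action on $\eta$. We say that $X$ has \textsl{no real multiplication} if this field meets $\R$ only in $\Q$.

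\begin{corollary}\label{cor:conjecture}
Let $X$ have no real multiplication. Suppose that the orthogonal complement of $N\cap\ker Z$ in $N$ contains a nonzero isotropic vector, as it does whenever $Z(N)\subset\C$ has rank at least five. Then all defects of $(X,\sigma)$ preserve a common D0-charge. If there are infinitely many indecomposable defects, the model is a torus orbifold. Otherwise the defects form a fusion category of global dimension at most $960$.
\end{corollary}

\begin{proof}
A defect acts on the transcendental lattice by a Hodge endomorphism with real eigenvalue $d$ on $\eta$, so $d\in\Q$. Both $\Phi_K$ and its adjoint map $N\cap\ker Z$ to itself, and hence also its complement $N'$. The map $Z$ is injective on $N'$, so $Z\circ\Phi_K=dZ$ forces $\Phi_K=d$ on $N'$. The same holds for the adjoint. Now apply Proposition~\ref{prop:reduce} and Theorem~\ref{thm:main}.

The lattice $N'$ has signature $(2,r-2)$, where $r$ is the rank of $Z(N)$. For $r\ge5$ it contains an isotropic vector by Meyer's theorem.
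\end{proof}

\subsection{Generic models}

\begin{theorem}\label{thm:scalar}
In any K3 model, a defect which acts on $H^*(X)$ as multiplication by $d$ is isomorphic to $\cO_\Delta^{\oplus d}$.
\end{theorem}

\begin{proof}
Choose a D0-charge and use case (b) of Section~\ref{sec:sectors}. Here $G=\pi_1(Y_0)$, which is trivial because $Y$ is simply connected. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:summand}, the defect is a sum of $d$ invertible defects.

Each summand acts on $H^*(X,\R)$ by an isometry fixing the positive four-space spanned by the real and imaginary parts of $\Omega$ and $\eta$. On the negative definite complement, the average of these isometries is the identity. By strict convexity of the norm, each of them is the identity. An autoequivalence which fixes $\sigma$ and acts trivially on cohomology is the identity \cite[Proposition~1.4]{Huy16}.
\end{proof}

\begin{corollary}
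Let $X$ be any projective K3 surface. If $\Omega$ lies in none of the countably many proper subspaces of $N_\C$ defined over $\overline\Q$, then every defect of $(X,\sigma)$ is a direct sum of copies of the identity.
\end{corollary}

\begin{proof}
The $d$-eigenspace of $\Phi_K$ on $N_\C$ is defined over $\overline\Q$ and contains $\Omega$. So $\Phi_K=d$ on $N$, and $d$ is an integer. On the transcendental lattice, $\Phi_K-d$ is a Hodge endomorphism killing $\eta$, so it vanishes. Theorem~\ref{thm:scalar} applies.
\end{proof}

\end{document}
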